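# The extension property of integral canonical models of unitary Shimura varieties over normal schemes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $\mathcal N$ be the integral canonical model of a unitary Shimura variety in unramified mixed characteristic $(0,p)$. We prove that $\mathcal N$ has the extension property with respect to all normal, excellent, flat schemes whose special fibres have multiplicities less than an explicit number $\mathbf e\ge p$, possibly infinite. The number $\mathbf e$ is best possible for every $\mathcal N$ and every $p$.

**Key words**: Shimura varieties, integral models, $p$-divisible groups, and multiplicities.

**MSC 2020**: 11G18, 14B05, 14G35, 14K10, and 14L05.

## 1. Introduction

Let $(G,X)$ be a unitary Shimura pair: $G^{\rm ad}$ is non-trivial and its geometric simple factors are of type $A$. Let $p$ be a prime and let $H\subset G(\mathbb Q_p)$ be hyperspecial. Let $v$ be a prime of the reflex field $E$ above $p$, with local ring $O_{(v)}$.

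Vasiu [Va, Thms. 1.3 and 5.1] proved that ${\rm Sh}(G,X)/H$ has a unique integral canonical model. Let $\mathcal N$ be its localization at $v$; it is a pro-finite étale cover of a smooth, quasi-projective $O_{(v)}$-scheme $\mathcal N_0$. It is characterized by the property that every morphism $Y_E\to\mathcal N_E$ extends to $Y$ when $Y$ is *healthy regular*. Milne [Mi] had asked for all regular $Y$, but an example of Raynaud and Gabber [dJO, Sect. 6] made a restriction necessary. In this paper we replace both regularity and healthiness by one numerical condition, and we determine its optimal form.

**1.1. Definitions.** **(a)** A *test scheme* is a flat $O_{(v)}$-scheme whose local rings are noetherian, normal, and have equidimensional completions. Flat schemes that are regular, or normal and excellent, are test schemes.

**(b)** The *multiplicity* of a test scheme $Y$ is the supremum of the Hilbert–Samuel multiplicities of the rings $\mathcal O_{Y,y}/(p)$, where $y$ runs through the points of characteristic $p$.

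**1.2. The number $\mathbf e$.** Each simple factor of $G^{\rm ad}$ is ${\rm Res}_{F/\mathbb Q}G[F]$, where $F$ is totally real and $G[F]$ is a form of ${\rm PGL}_n$ with $n\ge2$. Fix an embedding $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$ that induces $v$. The Frobenius $\sigma$ then permutes the real embeddings of $F$, and its orbits correspond to the primes $\mathfrak p$ of $F$ above $p$.

A real embedding is *non-compact* if $G[F]$ is non-compact there. A prime $\mathfrak p$ is *active* if its orbit contains such an embedding. In that case let $q_{\mathfrak p}:=p^m$, where $m\ge1$ is least such that $\sigma^m$ takes some non-compact embedding of the orbit to a non-compact embedding.

Suppose that the orbit has exactly one non-compact embedding and that the signature there is $\{1,n-1\}$. We say $\mathfrak p$ is of *Lubin–Tate type* if $G[F]$ splits over $F_{\mathfrak p}$, and of *Picard type* otherwise; in the second case $n\ge3$. All other active primes are of *general type*. Put
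$$e_{\mathfrak p}:=\begin{cases}q_{\mathfrak p}&\text{(general type)},\\ q_{\mathfrak p}^2+q_{\mathfrak p}-1&\text{(Picard type)},\\ \infty&\text{(Lubin–Tate type)}.\end{cases}$$
Let $\mathbf e$ be the minimum of the $e_{\mathfrak p}$ over all simple factors and all active primes.

**1.3. Basic Theorem.** **(a)** *Let $Y$ be a test scheme. If $\mathbf e<\infty$, assume that its multiplicity is less than $\mathbf e$. Then every $E$-morphism $Y_E\to\mathcal N_E$ extends uniquely to a morphism $Y\to\mathcal N$.*

**(b)** *If $\mathbf e<\infty$, then there exist a test scheme $Y$ of multiplicity $\mathbf e$ and an $E$-morphism $Y_E\to\mathcal N_E$ that does not extend. One can take $Y$ to be the spectrum of a complete normal local ring of dimension $2$.*

Thus $\mathcal N$ has the extension property for all test schemes if and only if all active primes are of Lubin–Tate type. For a Picard modular surface, $\mathbf e$ is $\infty$ if $p$ splits and $p^2+p-1$ if $p$ is inert. The method also gives the following statement.

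**1.4. Corollary.** *Let $Y$ be a normal, excellent, flat $\mathbb Z_{(p)}$-scheme of multiplicity less than $p$. Let $A$ be a polarized abelian scheme over $Y_{\mathbb Q}$. If $T_\ell(A)$ extends to a lisse sheaf on $Y$ for one prime $\ell\ne p$, then $A$ extends to an abelian scheme over $Y$.*

**1.5. On the proof of the Basic Theorem and literature.** Since [Va], integral canonical models have been constructed for abelian type [Ki], [KM], and beyond it [BST], [MY]. The closest results to ours are due to Vasiu and Zink [VZ]; see also [GV]. They show that regular schemes of multiplicity less than $p$ are healthy, as are certain regular schemes of larger multiplicity, and that the bound $p$ is sharp. This gives Corollary 1.4 for regular $Y$. The mapping property of Madapusi and Youcis [MY, Thm. A] allows normal schemes, but it assumes that the $p$-adic object attached to the morphism already extends over $Y$. Theorem 1.3 has no such hypothesis.

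Part (a) reduces to the case of a normal surface singularity (Section 5). There one must show that a family of $p$-divisible groups on the exceptional curve of a resolution is constant.

In Section 3 we obtain the bound $q_{\mathfrak p}$. We use Bhatt's vanishing theorem [Bh] to descend Tate modules from the resolution, and we play a length estimate against a period identity. The passage to a constant group up to isogeny is modelled on [SW1]. The use of periods together with dual periods goes back to Faltings [Fa].

In Section 4 we treat primes of Picard type by intersection theory, using the lattices of Vollaard [Vo] and the cycles of Kudla and Rapoport [KR].

In Section 6 we prove (b) by contracting Fermat curves and analogues of Moret-Bailly's projective lines [MB].

## 2. Complements

**2.1. Notations.** Let $k$ be an algebraically closed field of characteristic $p$ and let $W:=W(k)$. Let $O:=W(\mathbb F_{p^d})$. We index its embeddings into $W$ by $\mathbb Z/d\mathbb Z$, so that $\sigma$ acts as $i\mapsto i+1$.

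An *$O$-group of rank $n$* is a $p$-divisible group of height $nd$ with an action of $O$. We use contravariant Dieudonné theory [BBM], [Me]. The de Rham bundle $\bigoplus\mathcal H_i$ of an $O$-group has a Hodge filtration $\bigoplus\mathcal F_i$. The ranks $a_i$ of the $\mathcal F_i$ form the *signature*. An index $i$ is *non-compact* if $0<a_i<n$.

Over $k$ we have the Dieudonné module $(M=\bigoplus M_i,\varphi)$. The preimage of $\mathcal F_i$ in $M_i$ is ${\rm Fil}_i:=p\varphi^{-1}M_{i+1}$. For compact $i$ it is $M_i$ or $pM_i$. So if non-compact indices exist, their lattices ${\rm Fil}_i$ determine $M$.

When $p$ is nilpotent, quasi-homomorphisms lift uniquely across nilpotent thickenings. The locus on which a quasi-isogeny is an isogeny is closed [RZ, Prop. 2.9]. A set of lattices is *bounded* if its members lie between two fixed lattices.

**2.2. Lemma.** *Let $\psi$ be a $\sigma^j$-linear bijection of a finite dimensional $W[1/p]$-vector space, with $j\neq0$. A bounded set contains only finitely many lattices $L$ such that $\psi L\subset L$ has colength at most $1$.*

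*Proof:* Write $L=L'\oplus L''$, with $\psi$ bijective on $L'$ and topologically nilpotent on $L''$. The spans of the summands do not depend on $L$. The lattice $L'$ is generated by its $\psi$-fixed vectors, which form a lattice over the integers of a finite extension of $\mathbb Q_p$. As $L''/\psi L''$ has length at most $1$, every $\psi$-stable sublattice of $L''$ is some $\psi^lL''$, by Nakayama's lemma. So each summand has finitely many possibilities. $\square$

The next lemma is a variant of [Oo, Thm. 2.1].

**2.3. Lemma.** *Let $Z$ be a connected, reduced, proper $k$-scheme and let $c_0\in Z(k)$. Let $A$ be a polarized abelian scheme over $Z$ with $T_\ell(A)$ constant for one $\ell\ne p$. Then there is a quasi-isogeny $\rho:A_{c_0}\times Z\to A$ that is the identity at $c_0$.*

*Proof:* Over the function field of a component of $Z$, all $\ell$-power torsion points of $A$ are rational. By the Lang–Néron theorem, $A$ is isogenous there to its trace. The isogeny extends over the normalization of the component [FC, Ch. I, Prop. 2.7]. Passing along chains of components, we get a quasi-isogeny $\rho$ over the normalization $Z^\nu$ that induces parallel transport on $T_\ell$.

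A multiple of $\rho$ maps $Z^\nu$ to the separated, unramified $Z$-scheme $\underline{\rm Hom}(A_{c_0}\times Z,A)$. A homomorphism is determined by its effect on $T_\ell$. So the image is finite, unramified, and bijective on $k$-points over $Z$. As $Z$ is reduced, the image is a section. $\square$

By connectedness, $\rho$ respects polarizations and endomorphisms, and it is an isomorphism on all prime-to-$p$ Tate modules. If the Dieudonné lattices $\rho_c^*M(A_c)$ do not depend on $c\in Z(k)$, then $\rho$ is an isomorphism.

**2.4. The PEL cover.** Let $\mathbb F:=\overline{\mathbb F}_p$. We recall from [Va, 2.4.3, 3.2, 4.1.1, 4.3, and 5.1] how $\mathcal N$ is built.

Each simple factor of $(G^{\rm ad},X^{\rm ad})$ is the adjoint of a PEL pair with hyperspecial level and simply connected derived group. The centre of its algebra is a CM extension $K$ of $F$, unramified at $p$. A prime $\mathfrak p$ splits in $K$ if and only if $G[F]$ splits over $F_{\mathfrak p}$; for $n=2$ we choose $K$ so that this holds. The PEL model is a closed subscheme of a Siegel moduli scheme.

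Up to a Hecke translation, each connected component $\mathcal C$ of $\mathcal N_{W(\mathbb F)}$ has a pro-finite étale Galois cover $\mathcal C_1\to\mathcal C$. Here $\mathcal C_1$ is the neutral component of the product of the PEL models, and the cover is compatible with the maps to the adjoint model.

Let $A$ be the product of the universal abelian schemes over $\mathcal C_1$, and let $\kappa$ be its prime-to-$p$ level structure. Then $A[p^\infty]$ is a sum of copies of $O_{K_{\mathfrak P}}$-groups $\Gamma_{\mathfrak P}$ of rank $n$, indexed by the primes $\mathfrak P\mid p$ of the fields $K$. The non-compact indices of $\Gamma_{\mathfrak P}$ are those above non-compact embeddings of $F$.

**2.5. Lemma.** *Let $Z$ be a connected, reduced, proper $k$-scheme. Then every morphism $Z\to\mathcal C$ lifts to $\mathcal C_1$.*

*Proof:* Let $G_1\subset{\rm GL}(\mathbb V)$ be the product of the PEL groups, let $G^{\rm sc}$ be its derived group, and let $\mathcal B:={\rm End}_{G_1}(\mathbb V)$. If $X^0$ is a connected component of $X$, then
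$$\mathcal C_1(\mathbb C)=G^{\rm sc}(\mathbb Z_{(p)})\backslash\big(X^0\times G^{\rm sc}(\mathbb A_f^{(p)})\big).$$
Comparison with the adjoint variety shows that each deck transformation has the form $\eta[x,g]=[\gamma x,hg]$, where $\gamma\in G^{\rm ad}(\mathbb Z_{(p)})$ and $h\in G^{\rm sc}(\mathbb A_f^{(p)})$ lifts $\gamma$. If $h$ is rational, then $\eta=1$. If $N$ is the order of the centre of $G^{\rm sc}$, then $\gamma^N$ has a rational lift, and so $\eta^{N^2}=1$.

Choose $\phi\in{\rm GL}(\mathbb V)(\mathbb Q)$ that acts on $G_1$ by conjugation as $\gamma$ does. It exists because two representations that are isomorphic over $\overline{\mathbb Q}$ are isomorphic. It defines a quasi-isogeny $A\to\eta^*A$ over $\mathbb C$ whose matrix in the level structures is the constant
$$t:=h^{-1}\phi\in\mathcal B\otimes\mathbb A_f^{(p)}.$$
Being determined by $t$, this quasi-isogeny descends to the generic fibre of $\mathcal C_1$. It extends over $\mathcal C_1$ by normality.

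Let $Z_1$ be a connected component of $Z\times_{\mathcal C}\mathcal C_1$, and let $\eta$ stabilize it. Take an odd prime $\ell\ne p$. Then $A$, with its level-$\ell$ structure, descends from $Z_1$ to a finite cover of $Z$. There its $\ell$-adic monodromy is torsion and trivial modulo $\ell$, hence trivial.

For $y\in Z_1(k)$, Lemma 2.3 now gives a quasi-isogeny $A_y\to A_{\eta y}$ compatible with $\kappa$. Thus $t$ comes from ${\rm End}(A_y)\otimes\mathbb Q$, which contains $\mathcal B$. Hence $t\in\mathcal B$, the element $h$ is rational, and $\eta=1$. So $Z_1=Z$. $\square$

**2.6. Rapoport–Zink spaces.** Let $\mathfrak p$ have residue degree $f$, let $\mathfrak P\mid\mathfrak p$, and put $\Gamma:=\Gamma_{\mathfrak P}$. If $\mathfrak p$ splits in $K$, then $d=f$ and the group at the conjugate prime is dual to $\Gamma$. If $\mathfrak p$ is inert, then $d=2f$ and $\Gamma$ has a principal polarization $\langle\,,\rangle$ that pairs the indices $i$ and $i+f$. In the inert case all groups and quasi-isogenies classified below are polarized.

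For $x\in\mathcal C_1(k)$, let $\mathcal M$ be the formal scheme of $O$-groups of the given signature equipped with a quasi-isogeny from $\Gamma_x$ [RZ]. It is formally smooth over $W$. Its tangent bundle is $\bigoplus\mathcal Hom(\mathcal F_i,\mathcal H_i/\mathcal F_i)$, summed over $f$ consecutive indices. Modifying $A_x$ by the quasi-isogeny maps the connected component of the base point to $\mathcal C_1$ [RZ, Thm. 6.21].

Every such $O$-group over $k$ occurs as some $\Gamma_x$; see [VW, Thm. 1.6], or the surjectivity theorem of [MY].

**2.7. The setting for Sections 3 and 4.** Let $(R,\mathfrak m)$ be a complete normal local domain of dimension $2$ and mixed characteristic, with residue field $k$. Let $p,z$ be a system of parameters, and put
$$e:={\rm length}\ R/(p,z).$$
Let $S\to{\rm Spec}\,R$ be a resolution of singularities that is the blow-up of an $\mathfrak m$-primary ideal $\mathfrak b$. Let $Z$ be its reduced closed fibre, which is connected.

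Let $\Gamma$ be an $O$-group of rank $n$ over $S$. Let $\Gamma_0$ be an $O$-group over $W$, and let $\rho:\Gamma_{0,Z}\to\Gamma_Z$ be an $O$-linear quasi-isogeny. For $c\in Z(k)$ we get a lattice $M_c$ in the isocrystal $D$ of $\Gamma_{0,k}$. These lattices form a bounded set. Each value is taken on a closed subset of $Z$, so $M_c$ is either constant or takes infinitely many values.

## 3. A general lower bound

**3.1. Theorem.** *In the setting of 2.7, assume that $\Gamma$ has a non-compact index. Let $m\geq1$ be least such that $i$ and $i+m$ are non-compact for some $i$, and let $q:=p^m$. If $M_c$ is not constant, then $e\ge q$.*

Let $B$ and $S^+$ be the normalizations of $R$ and $S$ in an algebraic closure of ${\rm Frac}(R)$. Put $S_j^+:=S^+\otimes_RR/\mathfrak b^j$. Let $f_1,\dots,f_r$ generate $\mathfrak b$. For $c\in Z(k)$, let $(\mathcal O_c,\mathfrak m_c)$ be the local ring of $S$ at $c$, and let $\mathcal O_c^+$ be its normalization in the same algebraic closure. It contains the compositum $\mathcal O_cB$. Put
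$$\mathfrak a_c:=B\cap\mathfrak m_c\mathcal O_cB,\qquad\text{so that}\qquad B/\mathfrak a_c=\mathcal O_cB/\mathfrak m_c\mathcal O_cB .$$

**3.2. Lemma.** **(a)** *The restriction to $S_r^+$ of any function on $S^+_{2r-1}$ comes from $B$.*

**(b)** *We have $\mathfrak b^r\mathcal O_c^+\subset\mathfrak b\,\mathcal O_cB$.*

*Proof:* By [Bh, Thm. 3.1], the map $B/pB\to R\Gamma(S^+,\mathcal O/p)$ is an isomorphism. The higher cohomology of $\mathcal O_{S^+}$ is $p$-power torsion, so $R\Gamma(S^+,\mathcal O)=B$. The rest is the Briançon–Skoda argument of [MMRS].

Let $a\ge1$ and let $\mathcal K:=\mathfrak b\mathcal O_{S^+}$, an invertible ideal. The minimal resolution of $\mathbb Z[T_1,\dots,T_r]/(T)^a$ has its $j$-th term generated in degree $a+j-1$, for $1\le j\le r$. Let $P_\bullet$ be the complex on $S^+$ obtained from it by putting $T_l=f_l$. The subsheaves $\mathcal K^{a+r-1}P_0$ and $\mathcal K^{r-j}P_j$ form an exact subcomplex, because it is the pull-back of an exact complex of vector bundles on $\mathbb P^{r-1}$.

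Passing to the quotient complex gives a $B$-linear map
$$H^0(S^+_{a+r-1},\mathcal O)\to H^0(S^+,P_\bullet)=B/\mathfrak b^aB.$$
It sends $1$ to $1$ and is compatible with restriction to $S_a^+$. The case $a=r$ gives (a).

We also get $H^0(S^+,\mathcal K^{a+r-1})\subset\mathfrak b^aB$. Suppose that $f_1$ generates $\mathfrak b\mathcal O_c$. If $y$ is a function on the chart of $S^+$ where $f_1$ generates $\mathcal K$, then $f_1^Ny\in H^0(S^+,\mathcal K^N)$ for large $N$. Hence $f_1^{r-1}y\in\mathcal O_cB$, and (b) follows. $\square$

**3.3. Proof of Theorem 3.1.** We assume $e\le q-1$ and derive a contradiction.

**Step 1. Twisted Tate modules.** Let $\Theta_0$ and $\Theta_1$ be $O$-groups of rank $1$ over $W$, with signature $a_i/n$ at each compact index. At non-compact indices, let their signatures be $0$ and $1$ respectively.

By [GM, Thm. A], $p$-divisible groups over any $p$-complete ring are equivalent to vector bundles on its syntomification with Hodge–Tate weights in $\{0,1\}$, compatibly with base change. By the choice of signatures, the $O$-linear internal Homs from $\Theta_0$ to $\Gamma$ and from $\Gamma$ to $\Theta_1$ again have weights in $\{0,1\}$. So there are $O$-groups $\Gamma'$ and $\Gamma''$ of rank $n$ on the completion of $S$ along $Z$ such that
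$$T_p\Gamma'=\underline{\rm Hom}_O(\Theta_0,\Gamma),\qquad T_p\Gamma''=\underline{\rm Hom}_O(\Gamma,\Theta_1).$$
They algebraize over $S$. All their generic torsion points extend over $S^+$, so $T':=T_p\Gamma'(S^+)$ and $T'':=T_p\Gamma''(S^+)$ are free $O$-modules of rank $n$.

**Step 2. Descent to $B$.** Let $\alpha\in T'$, and lift $\rho$ to $S\otimes R/\mathfrak b^{2r-1}$. Then $\rho^{-1}\alpha$ is a quasi-homomorphism between two groups that come from $W$. It is therefore defined over the ring of functions on $S^+_{2r-1}$. By Lemma 3.2 (a), its restriction to $S_r^+$ comes from a quasi-homomorphism $s:\Theta_0\to\Gamma_0$ over the image of $B$.

Consider $\rho s$ over $\mathcal O_cB/\mathfrak b^r\mathcal O_c^+$. It becomes the homomorphism $\alpha$ after the injective base change to $\mathcal O_c^+/\mathfrak b^r\mathcal O_c^+$. Whether $p^N\rho s$ kills $\Theta_0[p^N]$ can be tested after such a base change, so $\rho s$ is a homomorphism. By Lemma 3.2 (b) we may reduce modulo $\mathfrak m_c$.

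Each element of $T''$ gives in the same way a quasi-homomorphism $u:\Gamma_0\to\Theta_1$. Thus, for every $c\in Z(k)$,
$$\rho_cs:\Theta_0\to\Gamma_c\quad\text{and}\quad u\rho_c^{-1}:\Gamma_c\to\Theta_1\quad\text{are homomorphisms over }B/\mathfrak a_c.\tag{1}$$

**Step 3. A length estimate.** For each minimal prime $\mathfrak q$ of $zR$, choose a prime of $B$ above it. The quotient of $B$ by this prime is the ring of integers of an algebraic closure of $W[1/p]$. Let $v_{\mathfrak q}$ be the resulting valuation on $B$, with $v_{\mathfrak q}(p)=1$. We claim that
$$\text{for each }c\text{ there is a }\mathfrak q\text{ such that }v_{\mathfrak q}\ge1/e\text{ on }\mathfrak a_c.\tag{2}$$

Suppose not. Let $R'\subset B$ be the normalization of $R$ in a sufficiently large Galois extension, of degree $N$. The Galois-stable ideal $\mathfrak a':=R'\cap\mathfrak m_c\mathcal O_cR'$ then contains, for each minimal prime of $zR'$, an element of valuation less than $1/e$. A general $W$-linear combination $b$ of these elements has this property at all such primes. As $R'$ is Cohen–Macaulay,
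$${\rm length}\ R'/(z,b)<\tfrac1e\,{\rm length}\ R'/(z,p)=N .$$
But $(z,b)\subset\mathfrak a'$, and $R'/\mathfrak a'=\mathcal O_cR'/\mathfrak m_c\mathcal O_cR'$. This quotient has length at least $N$, since $\mathcal O_cR'$ is a finite $\mathcal O_c$-module of rank $N$. This proves (2).

Write $D=D^0\oplus D^{\rm mid}\oplus D^1$, where $D^j$ is the part with the slope of $\Theta_j$. If $\epsilon_i^j$ is the signature of $\Theta_j$, then $p^{-\epsilon^0_i}\varphi$ maps $M_{c,i}$ into $M_{c,i+1}$, and $p^{\epsilon_i^1}\varphi^{-1}$ maps $M_{c,i+1}$ into $M_{c,i}$. Fitting's lemma for these two operators splits $M_c$ in the same way as $D$. By Lemma 2.2, the summands $M_c^0$ and $M_c^1$ take finitely many values.

As $M_c$ takes infinitely many values, we can find $c$ and $c'$ that satisfy (2) with the same $\mathfrak q$ and have $M_c^{\rm mid}\ne M_{c'}^{\rm mid}$. After exchanging them if necessary, ${\rm Fil}^{\rm mid}_{c,i}\not\subset{\rm Fil}^{\rm mid}_{c',i}$ for some non-compact $i$. So there are a vector $\lambda\in{\rm Fil}^{\rm mid}_{c,i}$ and a linear form $\chi$ on $D_i$, zero on $D_i^0\oplus D_i^1$, such that
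$$\chi(\lambda)=1,\qquad\chi({\rm Fil}_{c',i})\subset pW.\tag{3}$$

**Step 4. The period.** Let $O_\Omega$ be the completed valuation ring of $v_{\mathfrak q}$; it defines a point of $S^+$. There $T'={\rm Hom}_O(\Theta_0,\Gamma)$ and $T''={\rm Hom}_O(\Gamma,\Theta_1)$. These modules are saturated and of full rank in the corresponding modules of maps of Tate modules, hence equal to them. The same holds for ${\rm Hom}_O(\Theta_0,\Theta_1)$; let $\vartheta$ generate it. Dual bases of $T'$ and $T''$ then give $s_1,\dots,s_n$ and $u_1,\dots,u_n$ as in Step 2, with $u_{l'}s_l=\delta_{ll'}\vartheta$ over $O_\Omega/\mathfrak b^rO_\Omega$.

Let $A_{\inf}:=W(O_\Omega^\flat)$ and $\xi:=p-[p^\flat]$. A $p$-divisible group over $O_\Omega$ is classified by a free $\varphi$-module over $A_{\inf}$ with cokernel of $\varphi$ killed by $\varphi(\xi)$. Its base change to $A_{\rm cris}$ is the value of the Dieudonné crystal; see [SW2, Lectures 14 and 17] and [ALB].

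Thus $\vartheta$ has components $t_j\in A_{\inf}$ satisfying
$$t_j=({\rm unit})\cdot\xi^{\eta_j}\varphi^{-1}(t_{j+1}),$$
where $\eta_j$ is $1$ for non-compact $j$ and $0$ otherwise. No $t_j$ is divisible by $p$, since $\vartheta$ is not. Denoting reduction modulo $p$ by a bar, we get
$$v\big(\overline{t_i/\xi}\big)=\sum_{j\ge1}\eta_{i+j}p^{-j}\le\frac1{q-1}.\tag{4}$$

Choose $\varpi\in O_\Omega^\flat$ of valuation $1/(q-1)$. Put $P:=A_{\inf}/[\varpi]^2$ and $I:=[\varpi]P$. The ring $P$ is $p$-complete and $p$-torsion free, and $I^2=0$. So $(p,I)$ has divided powers, and $A_{\rm cris}$ maps to $P$. By (2), the ring $P/(p,I)$ is a quotient of both $B/\mathfrak a_c$ and $B/\mathfrak a_{c'}$.

The function $\sum p^j[x_j]\mapsto\inf v(x_j)$ is a valuation on $A_{\inf}$ [FF, Prop. 1.4.9]. It vanishes on $\xi$, and hence on $t_i$ by the recursion. The ideal $[\varpi]^2A_{\inf}$ consists of the elements of value at least $2/(q-1)$. Therefore $t_i$ is a non-zero divisor in $P$.

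**Step 5. Conclusion.** Evaluate the $i$-th components of the crystals on $P$. Then $s_l$ gives a linear form $s_l^*$ on $D_i\otimes_WP$, and $u_l$ gives a vector $w_l$ in this module. We have $s_l^*(w_{l'})=\delta_{ll'}t$, where $t$ is a unit multiple of $t_i$.

As $t$ is a non-zero divisor, the product of the two $n\times n$ matrices in the opposite order is also $t$. By (3),
$$t=\sum_{l=1}^ns_l^*(\lambda)\,\chi(w_l).$$

The homomorphisms (1) preserve Hodge filtrations. At the index $i$, the filtration is zero for $\Theta_0$ and everything for $\Theta_1$. Applying (1) at $c$ to $s_l$ and at $c'$ to $u_l$, we find that $s_l^*(\lambda)$ and $\chi(w_l)$ lie in $(p,I)$. For reasons of slope, both also map to $0$ under $P\to W$. Consequently
$$t_i=p^2x+p[\varpi]y+[\varpi]^2y'$$
in $A_{\inf}$, with $x$ and $y$ in the kernel of $A_{\inf}\to W$.

Substitute $p=\xi+[p^\flat]$. As $[\varpi]$ divides $[p^\flat]$ and the prime element $\xi$ does not divide $[\varpi]$, we get
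$$t_i/\xi\equiv(\xi+2[p^\flat])x+[\varpi]y\pmod{[\varpi]^2}.$$
Hence $v(\overline{t_i/\xi})>1/(q-1)$. This contradicts (4). $\square$

## 4. Primes of Picard type

In this section $\mathfrak p$ is of Picard type, $q:=q_{\mathfrak p}=p^f$, and $e_0:=q^2+q-1$. The group $\Gamma$ has the signature and the polarization of 2.6, and $\rho$ respects polarizations. Thus the completion of $S$ along $Z$ maps to $\mathcal M$.

**4.1. Theorem.** *If $M_c$ is not constant, then $e\ge e_0$.*

**4.2. Lattices.** Let $i$ be the index with $a_i=n-1$. Write $\mathcal H:=\mathcal H_i$ and $\mathcal F:=\mathcal F_i$, and let $\omega$ be the line bundle $(\mathcal H/\mathcal F)^{-1}$.

Let $\Psi$ be the multiple of $\varphi^f$ by a power of $p$ that maps ${\rm Fil}_i$ onto $M_{i+f}$. On $D_i$ put $\{x,y\}:=\langle x,\Psi y\rangle$, and for a lattice $L$ put $L^\perp:=\{x\mid\{x,L\}\subset W\}$. Then $L^{\perp\perp}=\tau L$, where $\tau$ is a multiple of $\varphi^{2f}$ by a power of $p$. The rule $L={\rm Fil}_i$, $L^\perp=M_i$ identifies $\mathcal M(k)$ with the set of lattices $L$ of colength $1$ in $L^\perp$. The lattice $\tau L$ also has colength $1$ in $L^\perp$.

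Suppose $\tau$ is not isoclinic. Its Hodge slopes on $L$ are then $(-1,0,\dots,0,1)$, so its negative Newton slopes add up to $-1$ and its positive ones to $1$. The Hodge–Newton decomposition [Ka, Thm. 1.6.1] splits $L$ into three summands, and Lemma 2.2 applies to each with $\psi=\tau^{\pm1}$. Then $M_c$ is constant. So we assume that $\tau$ is isoclinic, necessarily of slope $0$.

A *vertex lattice* is a lattice $\Lambda=\tau\Lambda$ with $p\Lambda^\perp\subset\Lambda\subset\Lambda^\perp$. We recall from [Vo] why the largest $\tau$-stable lattice $\Lambda$ in $L$ is one. Put $L_j:=L\cap\dots\cap\tau^jL$. These lattices decrease by steps of length $1$ until $L_r=\Lambda$. The case $r=0$ is clear. For $1\le j<r$ we have $L_{j-1}=L_j+\tau^{-1}L_j$, and for $r\ge1$ we have $L^\perp=L+\tau L$. So $\Lambda^\perp=\sum\tau^jL^\perp$ is a sum of translates of $L_{r-1}$, and $pL_{r-1}\subset\Lambda$.

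A lattice $\Lambda=\tau\Lambda\subset\Lambda^\perp$ defines an $O$-group $\Gamma^-$ with signature $n$ at $i$, signature $0$ at $i+f$, and signature $a_j$ elsewhere. It lifts uniquely to $W$, and its dual $\Gamma^+$ corresponds to $\Lambda^\perp$. Let $\mathcal I_\Lambda\subset\mathcal O_{\mathcal M}$ be the ideal of the locus where $\Gamma\to\Gamma^-$ is an isogeny. Its $k$-points are the lattices $L\supset\Lambda$. On this locus, the isogenies $\Gamma^+\to\Gamma\to\Gamma^-$ induce maps
$$\Lambda\otimes\mathcal O\xrightarrow{\ \alpha\ }\mathcal H\xrightarrow{\ \beta\ }\Lambda^\perp\otimes\mathcal O .$$
Their composite is induced by the inclusion, and $\alpha$ lands in $\mathcal F$. As maps of crystals, they extend modulo $\mathcal I_\Lambda^2$.

If $\Lambda$ is a vertex lattice, then $V:=\Lambda^\perp/\Lambda$ carries the non-degenerate form induced by $p\{\,,\}$. On a reduced $k$-scheme mapping to the locus, the images of $\mathcal F$ and $\mathcal H$ in $V\otimes\mathcal O$ are subbundles $U\subset U^\perp$, and $U^\perp/U=\omega^{-1}$. Here $U^\perp$ is the annihilator of the $q$-Frobenius pull-back of $U$.

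The next lemma is close to results of [KR] and [LZ].

**4.3. Lemma.** *Write $\mathcal I:=\mathcal I_\Lambda$.*

**(a)** *If $p^a\Lambda^\perp\subset\Lambda$, then $p^a\in\mathcal I$.*

**(b)** *The map $\alpha$ induces a surjection $\Lambda\otimes\omega\to\mathcal I/\mathcal I^2$.*

**(c)** *Let $\Lambda$ be a vertex lattice with $\dim V=3$. Then $\mathcal I$ defines the Fermat curve of degree $q+1$ in $\mathbb P(V)$, on which $U=\mathcal O(-1)$ and $\omega=\mathcal O(q-1)$. Identifying $V$ with $p\Lambda^\perp/p\Lambda$, we have*
$$\mathcal I/\mathcal I^2\simeq\omega\otimes\big((V\otimes\mathcal O)/U\ \oplus\ \mathcal O^{n-3}\big),$$
*and the class of $p$ generates $\omega\otimes(U^\perp/U)$.*

*Proof:* In (a), multiplication by $p^a$ is a map $j:\Lambda^\perp\to\Lambda$ that comes from an isogeny, and $\alpha j\beta=p^a$. So $p^a$ kills $\mathcal H/\mathcal F$ modulo $\mathcal I$.

By Grothendieck–Messing theory, the only obstruction to lifting $\Gamma\to\Gamma^-$ modulo $\mathcal I^2$ is the map $\Lambda\otimes\mathcal O\to\mathcal H/\mathcal F$ induced by $\alpha$. Its entries therefore generate $\mathcal I/\mathcal I^2$. This is (b).

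In (c) we have $p\in\mathcal I$. The reduced locus is proper, and $U$ maps it bijectively onto the curve of isotropic lines, which is a Fermat curve. A tangent vector to the locus at $L$ is a deformation of the hyperplane $L/pL^\perp$ that contains the image of $\Lambda$. This is the same as a deformation of the line $L/\Lambda$ in the plane $L^\perp/\Lambda$. So the locus is smooth and $U$ is an isomorphism onto the curve.

The identity $\alpha j\beta=p$ holds modulo $\mathcal I^2$. It shows that on $U^\perp\otimes\omega$, the map of (b) is the projection to $(U^\perp/U)\otimes\omega=\mathcal O$ followed by multiplication by $p$. Comparing ranks gives (c). $\square$

After blowing up points, we assume that the components of $Z$ are smooth. A component $C$ is *moving* if $L_c$ is not constant on it, and *fixed* otherwise.

For moving $C$, let $\Lambda_C$ be the largest $\tau$-stable lattice contained in all $L_c$, $c\in C(k)$. There are finitely many candidates and containment is a closed condition, so $\Lambda_C$ is the vertex lattice of a general point. We get $V$ of dimension $2r+1\ge3$ and $U$ of rank $r$. Put $\delta_C:=-\deg U>0$. As $\deg U^\perp=-q\delta_C$, we have
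$$\deg\omega|_C=(q-1)\delta_C.\tag{5}$$

**4.4. Lemma.** *Let $C$ be a moving component.*

**(a)** *Either $\delta_C\ge2q+2$, or $\delta_C=q+1$, $r=1$, and $C$ maps isomorphically onto the Fermat curve.*

**(b)** *If a non-zero $\tau$-fixed vector $x\in V$ lies in $U$ along an effective divisor $\Delta$ of $C$, then $\deg\Delta\le(\delta_C-1)/q$.*

*Proof:* If $r=1$, then $C$ covers the Fermat curve with some degree $b$. So $\delta_C=b(q+1)$ and $\deg\Delta\le b$, which gives both parts. Let $r\ge2$.

Put $U_0:=\bigcap_cU_c^\perp$. As $U^\perp/U$ has negative degree, $U_0$ lies in every $U_c$. As $\tau U_c\subset U_c^\perp$, the space $U_0$ is $\tau$-stable. So $U_0=0$ by the definition of $\Lambda_C$. Thus the $U_c$ span $V$, and every non-zero subbundle of $U$ has negative degree. In particular, every rank $1$ quotient of $U$ has degree greater than $-\delta_C$.

We prove (b). The form $\{\,\cdot\,,x\}$ vanishes on $U$ along $q\Delta$. It is non-zero on $U$, since otherwise $x\in U_0$. So $q\deg\Delta<\delta_C$.

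We prove (a). We may replace $C$ by the normalization of its image in the Grassmannian; let $g$ be its genus and $\delta$ its Plücker degree. The second fundamental form of $U$ is now non-zero. It lands in $(U^\perp/U)\otimes\Omega_C$, because $U^\perp$ is horizontal. By (5),
$$2g-2>(q-2)\delta\ge0 .$$

Suppose the Plücker image lies in a $\mathbb P^3$. The Grassmannian is cut out by quadrics and $g\ge2$. So the curve lies in a linear space, or on an irreducible quadric surface, contained in the Grassmannian. Three general points $U_1,U_2,U_3$ then lie on a conic in the Grassmannian, whence
$$\dim(U_1+U_2+U_3)\le r+2<\dim V.$$
As the $U_c$ span $V$, we get $\dim(U_1+U_2)\le r+1$. Subspaces of dimension $r$ that meet pairwise in codimension $1$ either share a subspace of dimension $r-1$ or lie in one of dimension $r+1$. Both cases were excluded above.

So the image spans at least a $\mathbb P^4$. Castelnuovo's bound, valid in all characteristics [Ra], gives $2g-2\le\delta(\delta-5)/3$. Therefore $\delta\ge3q\ge2q+2$. $\square$

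**4.5. Proof of Theorem 4.1.** We assume $e\le e_0-1=(q-1)(q+2)$. The ideals used below contain powers of $p$, and their pull-backs algebraize on $S$. After blowing up points, which only adds fixed components, we assume that these pull-backs are invertible.

**Step 1. An inequality.** Let $Z_z=\sum m_CC$ and $Z_p$ be the exceptional parts of ${\rm div}(z)$ and ${\rm div}(p)$; all $m_C$ are positive. Let $\mathcal D$ be an exceptional $\mathbb Q$-divisor. Suppose its coefficients along moving components are at most those of $Z_p$, and that $\mathcal D\cdot C\le0$ for all fixed $C$. We claim that
$$e\ge\sum_{C\ \rm moving}m_C\,(-\mathcal D\cdot C).\tag{6}$$

Both $-Z_z$ and $-Z_p$ are nef on $Z$. Intersecting ${\rm div}(p)$ with the strict transform of ${\rm div}(z)$ gives $e\ge-Z_p\cdot Z_z$. Let $Z'$ have the same coefficients as $Z_z$ along moving components and be orthogonal to the fixed ones. By negative definiteness, $0\le Z'\le Z_z$; hence $-Z'$ is nef. Therefore
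$$e\ge-Z_p\cdot Z'\ge-\mathcal D\cdot Z',$$
and (6) follows.

**Step 2. The total weight.** Let $\Sigma$ be the set of the lattices $\Lambda_C$. The *weight* of $\Lambda\in\Sigma$ is $\sum_{\Lambda_C=\Lambda}m_C\delta_C$. By Lemma 4.4 (a), it is either $q+1$ or at least $2q+2$.

Let $a\ge1$ be least such that $p^a\Lambda^\perp\subset\Lambda'$ for all $\Lambda,\Lambda'\in\Sigma$. Let $\Lambda_0$ be the intersection of the members of $\Sigma$. It lies in every $L_c$, and $p^a\Lambda_0^\perp\subset\Lambda_0$. By Lemma 4.3 (a) and (b), inequality (6) applies to $1/a$ times the exceptional part of the divisor of $\mathcal I_{\Lambda_0}$. With (5) we get $ae\ge(q-1)\sum m_C\delta_C$. So the total weight is at most $a(q+2)$.

**Step 3. A chain of lattices.** Choose $\Lambda_1\in\Sigma$ such that $p^{a-1}\Lambda_1^\perp\not\subset\Lambda'$ for some $\Lambda'\in\Sigma$. For $\Lambda\in\Sigma$, let $h$ and $h'$ be the least integers with $p^h\Lambda_1^\perp\subset\Lambda$ and $p^{h'}\Lambda_1^\perp\subset\Lambda^\perp$. The interval $J(\Lambda):=[h',h]$ has length $0$ or $1$, and $J(\Lambda_1)=[0,1]$.

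If $\Lambda$ and $\Lambda'$ lie in a common $L_c$, then $\Lambda\subset\Lambda'^\perp$ and $\Lambda'\subset\Lambda^\perp$, so their intervals meet. As $Z$ is connected, the intervals cover $[0,a]$. We can thus choose $\Lambda_j\in\Sigma$ with $J(\Lambda_j)=[j-1,j]$, for $1\le j\le a$. The inclusions $p\Lambda_j^\perp\subset\Lambda$ and $p\Lambda^\perp\subset\Lambda_j$ are equivalent, and hence
$$p\Lambda_j^\perp\subset\Lambda\ \Longrightarrow\ J(\Lambda)\subset[j-1,j].\tag{7}$$

Let $q+1+x_j$ be the weight of $\Lambda_j$. Let $x_\infty$ be the total weight of the other members of $\Sigma$, and put $x:=x_\infty+\sum_j x_j$. Each non-zero summand of $x$ is at least $q+1$. By Step 2, $x\le a$.

**Step 4. The Fermat curves.** Let $x_j=0$. Then $\Lambda_j$ belongs to a single component $C_j$, which has $m_{C_j}=1$ and is the Fermat curve defined by $\mathcal I:=\mathcal I_{\Lambda_j}$. No other moving component maps into this curve.

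Let $\mathcal J\subset\mathcal I$ be the preimage of $\omega\otimes(V\otimes\mathcal O)/U$. By Lemma 4.3 (c), it contains $p$ and $\mathcal I^2$. Let $\mathcal D_j$ be the exceptional part of its divisor on $S$. A fixed component $C$ maps to a point of $\mathcal M$, so $\mathcal D_j\cdot C\le0$.

The sheaf $\mathcal J/\mathcal I\mathcal J$ is an extension of $\omega\otimes(V\otimes\mathcal O)/U$ by a sum of copies of $\omega^2$. An invertible quotient of $(V\otimes\mathcal O)/U$ is globally generated and non-trivial. Its degree is at least $q$, the gonality of a smooth plane curve of degree $q+1$ [Ha]. Hence
$$-\mathcal D_j\cdot C_j\ge\min\{(q^2-1)+q,\ 2(q^2-1)\}=e_0 .$$

Let $C\neq C_j$ be a moving component that meets the locus of $\mathcal I$. Then $J(\Lambda_C)$ meets $[j-1,j]$, and $\Lambda_j\subset\Lambda_C^\perp$. Apply Lemma 4.4 (b) to a $\tau$-fixed vector of $\Lambda_j\setminus\Lambda_C$. As $\mathcal I^2\subset\mathcal J$, we get
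$$\mathcal D_j\cdot C\le2(\delta_C-1)/q.$$
If $J(\Lambda_C)\not\subset[j-1,j]$, then by (7) we can take this vector in $p\Lambda_j^\perp$. Its image under $\alpha$ then lies in $\mathcal F$ modulo $\mathcal J$, and the factor $2$ can be omitted. For a given $C$, the factors $1$ or $2$ that occur add up to at most $4$.

**Step 5. Conclusion.** Apply (6) to $\mathcal D:=\sum_{x_j=0}\mathcal D_j$. Put $\pi_j:=1+x_j/q$ for $1\le j\le a$, and $\pi_0:=\pi_{a+1}:=0$. Step 4 gives
$$e\ge\sum_{x_j=0}(e_0-\pi_{j-1}-\pi_{j+1})-4x_\infty/q .$$

If $a\le2$, then $x=0$, and the right side is $a(e_0-2)+2\ge e_0$.

Let $a\ge3$. Compared with the value $a(e_0-2)+2$, an index with $x_j\ge q+1$ costs at most $e_0-2+2x_j/q$ if $1<j<a$, and at most $e_0-1+x_j/q$ otherwise. Both costs are at most $qx_j$. Also $4/q\le q$. Therefore
$$e\ge a(e_0-2)+2-qx\ge a(q^2-3)+2\ge3q^2-7\ge e_0 .$$
In both cases we have reached a contradiction. $\square$

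## 5. The proof of the Basic Theorem, part I

We prove Theorem 1.3 (a). Extensions are unique because $\mathcal N$ is separated. As $\mathcal N$ is integral over $\mathcal N_0$ and test schemes are normal, it suffices to extend the composite map to $\mathcal N_0$. Discrete valuation rings of mixed characteristic are healthy regular, so for them the extension exists by [Va]. Fix a locally closed embedding $\mathcal N_0\subset\mathbb P^N$.

**5.1. Proposition.** *Let $R$, $z$, and $e$ be as in 2.7, with $R$ an $O_{(v)}$-algebra and $e<\mathbf e$. Then every $O_{(v)}$-morphism ${\rm Spec}\,R\setminus\{\mathfrak m\}\to\mathcal N$ extends to ${\rm Spec}\,R$.*

*Proof:* Choose the resolution $S$ so that the map to $\mathbb P^N$ extends over it. Each closed point of $S$ is the centre of a discrete valuation of ${\rm Frac}(R)$. So $S$ maps to $\mathcal N_0$, hence to $\mathcal N$, and hence to a component $\mathcal C$. Finite étale covers of $S$ and of $Z$ are equivalent, so by Lemma 2.5 the map lifts to $S\to\mathcal C_1$.

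By Lemma 2.3, each $\Gamma_{\mathfrak P}$ is in the setting of 2.7. We check that its lattice $M_c$ is constant.

- If $\mathfrak p$ is of general type, this follows from Theorem 3.1.
- If $\mathfrak p$ is of Picard type, this follows from Theorem 4.1.
- If $\mathfrak p$ is inactive or of Lubin–Tate type, then a multiple of $\varphi^{\pm d}$ by a power of $p$ maps $M_{c,i}$ into itself with colength at most $1$. So Lemma 2.2 applies.

Thus $A_Z$ is constant, with its polarization and level structure. So $Z$ maps to a point, and $S\to\mathcal N_0$ factors through ${\rm Spec}\,R$. $\square$

**5.2. Reduction to surfaces.** As $\mathcal N_0$ is of finite presentation, it suffices to extend the map over each local ring $Q$ of $Y$ of residue characteristic $p$. By induction on $s:=\dim Q$, we may assume that $s\ge2$ and that the map is defined on the punctured spectrum.

**Step 1. Cutting.** Let $Q'$ be obtained from the completion of $Q$ by extending a Cohen ring to $W(k)$, where $k$ is an algebraic closure of the residue field. Then $Q'$ is equidimensional and flat over $Q$, and $Q'/(p)$ has the same multiplicity as $Q/(p)$.

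Choose $z_1,\dots,z_{s-1}\in Q'$ that generate a reduction of the maximal ideal of $Q'/(p)$. The multiplicity of the parameter ideal $(p,z_1,\dots,z_{s-1})$ is then less than $\mathbf e$. Let $R_1,\dots,R_l$ be the normalizations of the irreducible components of $Q'/(z_1,\dots,z_{s-2})$. They have dimension $2$, and the associativity formula for multiplicities gives
$${\rm length}\ R_j/(p,z_{s-1})<\mathbf e .$$
By Proposition 5.1, the map extends over each $R_j$. Let $y_j\in\mathcal N_0(k)$ be the image of the closed point.

**Step 2. The graph.** Let $T\subset\mathbb P^N_{Q'}$ be the closure of the graph, and let $T_k$ be its closed fibre. At its closed points $T$ has dimension $s$, and $\dim T_k\le s-1$.

Suppose $\dim T_k>0$. Choose a hyperplane $\Pi$ over $W(k)$ that misses all $y_j$ and contains no component of $T_k$. It meets $T_k$. So $T\cap\Pi$ has a component of dimension at least $s-1$ that is not contained in $T_k$.

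The image of this component in ${\rm Spec}\,Q'$ has dimension at least $s-1$. Its intersection with the zero locus of $z_1,\dots,z_{s-2}$ therefore contains a curve. This curve lifts to some ${\rm Spec}\,R_j$, and its generic point maps into $\Pi$. Then $y_j\in\Pi$, a contradiction.

So $T_k$ is finite. By flat base change, the closure of the graph over $Q$ is finite and birational over the normal scheme ${\rm Spec}\,Q$, hence isomorphic to it. The resulting morphism sends the closed point to the image of $y_1$, so it lands in $\mathcal N_0$. This proves Theorem 1.3 (a). $\square$

**5.3. Proof of Corollary 1.4.** The extension is unique, so by descent we may pass to a pro-finite étale cover that trivializes $T_\ell(A)$. Apply 5.1 and 5.2 to the limit of the Siegel moduli schemes with level-$\ell^j$ structures, in place of $\mathcal N$. For discrete valuation rings, use the Néron–Ogg–Shafarevich criterion. Lemma 2.5 is not needed, and Theorem 3.1 applies to $A[p^\infty]$ with $O=\mathbb Z_p$ and $q=p$. $\square$

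## 6. The proof of the Basic Theorem, part II

We prove Theorem 1.3 (b). Let $k:=\mathbb F$. Choose $\mathfrak p$ with $e_{\mathfrak p}=\mathbf e<\infty$, and put $q:=q_{\mathfrak p}$. By 2.6, we may prescribe the Dieudonné module of the base point of $\mathcal M$. In the inert case we may prescribe it freely on $f$ consecutive indices and define the rest by duality.

**6.1. Lemma.** *Let $\mathcal Y$ be a formal $W$-scheme with an invertible ideal of definition $\mathcal K$ that defines a smooth, connected, projective $k$-curve $C$ of genus $g$. Assume that $\mathcal L:=\mathcal K/\mathcal K^2$ has degree at least $2g+1$ and that $p\notin\mathcal K^2$. Let $\mathcal Y\to\mathcal M$ be a morphism through the base point such that some $\mathcal F_i$ is non-trivial on $C$. Then $\mathcal N$ fails the extension property for a complete normal local ring of dimension $2$ and multiplicity $\deg\mathcal L$.*

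*Proof:* We have $H^1(C,\mathcal L^j)=0$ for $j\ge1$. The ring $\bigoplus_{j\geq 0} H^0(C,\mathcal L^j)$ is normal and generated in degree $1$, and it is the graded ring of $R:=H^0(\mathcal Y,\mathcal O)$. So $R$ is a complete normal local ring of dimension $2$. Moreover, $\mathcal Y$ is the completion along $C$ of the blow-up $S$ of the closed point. The initial form of $p$ has degree $1$, so $R/(p)$ has multiplicity $\deg\mathcal L$.

By Grothendieck's existence theorem, applied at each finite level, the morphism $\mathcal Y\to\mathcal C_1$ algebraizes to $S\to\mathcal C_1$. It is not constant on $C$. Neither is its composite with the integral morphism $\mathcal C_1\to\mathcal C$. So the induced map ${\rm Spec}\,R[1/p]\to\mathcal N$ does not extend. $\square$

**6.2. General type.** Let $q=p^m$, and let $i$ and $i+m$ be non-compact indices.

**Step 1. Lattices.** For each $j$ we choose two chains of lattices in one vector space of dimension $n$,
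$$M_j^-\subset M_j\subset M_j^+\qquad\text{and}\qquad{\rm Fil}_j^-\subset{\rm Fil}_j\subset{\rm Fil}_j^+ .$$
Each chain is either constant, or has two steps of length $1$ and total quotient $k^2$. We require the following.

**(i)** The chain $M_j^\bullet$ is non-constant exactly when $j$ is congruent modulo $f$ to one of $i+1,\dots,i+m$. The chain ${\rm Fil}_j^\bullet$ has the same shape as $M_{j+1}^\bullet$.

**(ii)** For compact $j$, the chain ${\rm Fil}_j^\bullet$ is $pM_j^\bullet$ or $M_j^\bullet$, according as $a_j$ is $0$ or $n$.

**(iii)** For non-compact $j$, we have $pM_j^+\subset{\rm Fil}_j^-$, ${\rm Fil}_j^+\subset M_j^-$, and $\dim{\rm Fil}_j/pM_j=a_j$.

Condition (iii) can be met as soon as $\min\{a_j,n-a_j\}$ is at least the number of non-constant chains at $j$. This number is $2$ only if $\mathfrak p$ has a single non-compact embedding. In that case $\min\{a_j,n-a_j\}\ge2$, as $\mathfrak p$ is of general type.

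Finally, let $\varphi/p$ be any $\sigma$-linear isomorphism of ${\rm Fil}_j^\bullet$ onto $M_{j+1}^\bullet$. In the inert case we make all these choices on $f$ consecutive indices and dualize.

**Step 2. A projective line.** Let $C:=\mathbb P({\rm Fil}_i^+/{\rm Fil}_i^-)$. For $i<j\le i+m$, the $(j-i)$-th Frobenius pull-back of $\mathcal O(-1)$ is identified, through $\varphi$, with a horizontal line subbundle of $(M_j^+/M_j^-)\otimes\mathcal O_C$. Its preimage in the constant crystal $M_j^+$ is a locally free crystal. In the inert case take its dual at $j+f$. At all other indices take the constant crystal $M_j$.

By (ii) and (iii), the sum of these crystals is stable under $\varphi$ and $p\varphi^{-1}$. Dieudonné crystals on a smooth $k$-scheme are equivalent to $p$-divisible groups [dJ, Main Thm. 1]. So we obtain a morphism $\iota:C\to\mathcal M$.

Let $j$ be non-compact. Then $\mathcal F_j$ and $\mathcal H_j/\mathcal F_j$ are iterated extensions of trivial line bundles and of the following ones:

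- $\mathcal O(q)$ and $\mathcal O(-q)$ respectively, if $M_j^\bullet$ is non-constant;
- $\mathcal O(-1)$ and $\mathcal O(1)$ respectively, if ${\rm Fil}_j^\bullet$ is non-constant.

In particular $\mathcal F_i$ has non-zero degree. By 2.6, the pull-back $\mathcal T$ of the tangent bundle is an iterated extension of one $\mathcal O(-2q)$ and of line bundles of degree at least $-q$. Thus
$$h^1(\mathcal T(q))\le q-1,\qquad H^1(\mathcal T(jq))=0\quad(j\ge2).$$

**Step 3. Thickening.** Let $o\in H^1(\mathcal T)$ be the obstruction to extending $\iota$ over $\mathbb P^1_{W/p^2}$. As $h^0(\mathcal O(q))=q+1$, there is a non-zero section $h$ of $\mathcal O(q)$ with $h\cdot o=0$. Lift it to $W$.

Let $\mathcal Y$ be the completion along $C$ of the hypersurface $p=h$ in ${\rm Spec}_{\mathbb P^1_W}\bigoplus_{j\ge0}\mathcal O(jq)$. Its conormal bundle is $\mathcal L=\mathcal O(q)$. Its first thickening is the push-out of $\mathbb P^1_{W/p^2}$ along $h$, so the obstruction to extending $\iota$ over it is $h\cdot o=0$. The later obstructions lie in $H^1(\mathcal T(jq))$ with $j\ge2$. Lemma 6.1 now gives an example of multiplicity $q$.

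**6.3. Picard type.** Prescribe the form of 4.2 on $\Lambda:=W^n$ to be
$$\{x,y\}=p\sum_{l\le3}x_l\,\sigma^f(y_l)+\sum_{l>3}x_l\,\sigma^f(y_l).$$
Then $\Lambda$ is a vertex lattice with $\dim V=3$. Take the base point on the Fermat curve $C$ defined by $\mathcal I:=\mathcal I_\Lambda$. Its genus $g$ satisfies $2g=q^2-q$.

Let $c\in C(k)$. A generator of the line $U_c$ is a section of $(V\otimes\mathcal O)/U$ whose only zero is a simple zero at $c$. By Lemma 4.3 (c), we get an exact sequence
$$0\to\mathcal E\to\mathcal I/\mathcal I^2\to\mathcal L\to0,\qquad\mathcal E:=\omega(c)\oplus\omega^{\oplus(n-3)},\qquad\mathcal L:=\mathcal O(q)(-c).$$
We have $\deg\mathcal L=q^2+q-1\ge2g+1$. The image of $p$ in $\mathcal L$ is non-zero, because $U_c\not\subset U_{c'}^\perp$ for general $c'$.

Local lifts of bases of $\mathcal E$ cut out regular formal surfaces in $\mathcal M$ that contain $C$ and agree modulo $\mathcal I^2$. Suppose they have been glued modulo $\mathcal I^j$, with $j\ge2$. The obstruction to gluing them modulo $\mathcal I^{j+1}$ lies in $H^1(C,\mathcal E^\vee\otimes\mathcal L^j)$. Each summand of $\mathcal E^\vee\otimes\mathcal L^j$ has degree at least $q^2+2q-2>2g-2$, so this group vanishes.

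We obtain $\mathcal Y$ as in Lemma 6.1, and hence an example of multiplicity $q^2+q-1$. This ends the proof of the Basic Theorem. $\square$
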